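\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Control variate selection at the optimal sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LSLASSO estimator of an integral selects control variates with the LASSO and refits them by least squares. Its known concentration inequality requires exact recovery of the active control variates and a sample size quadratic in their number. We prove an inequality that needs no support recovery, no orthogonality and no exact sparsity. For $\ell$ relevant functions in a bounded, well-conditioned system of size $m$, it holds with probability $1-\delta$ from $O(\ell\log(m/\delta))$ samples. This sample size is optimal and lies below the threshold for restricted isometry. We also show that the second-order terms in the bounds are attained. They keep LASSO and LSLASSO from reaching the oracle rate over the whole range of sparsity, whereas a hold-out version does reach it.
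\end{abstract}

\section{Introduction}

A Monte Carlo average becomes more accurate when a good approximation with known integral is subtracted from the integrand. Given $m$ control variates and $n$ sample points, the usual approximation is the ordinary least squares (OLS) fit, and letting $m$ grow with $n$ can improve on the rate $n^{-1/2}$ \cite{PS}. For large $m$, Leluc, Portier and Segers \cite{LPS} proposed the LSLASSO: run the LASSO on $N\le n$ points, then run OLS on all points with the selected control variates.

Suppose for this discussion that the system is bounded and well conditioned and that $\ell$ control variates are active. Theorem~4 of \cite{LPS} bounds the LSLASSO error when $N\gtrsim\ell^2\log(m/\delta)$, the active functions are orthogonal to the others, and no active coefficient is small. These conditions make the LASSO find the active set exactly. A guarantee under imperfect selection is left there as an open problem.

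In regression, OLS after the LASSO can be analysed without support recovery if the sparse eigenvalues of the \emph{empirical} Gram matrix are controlled \cite{BC}. For bounded designs such control costs extra logarithms \cite{RZ}. Recent recovery bounds for Riesz systems use $\ell\log^2\ell\log m$ samples \cite{ABG}. For Fourier and Hadamard matrices, Burstein, Iosevich and Krause \cite{BIK} obtain restricted isometry from $\ell\log\ell\log(m/\ell)$ samples, and this cannot be improved in general \cite{BLLMR}. Cand\`es and Plan \cite{CP} reach $\ell\log m$ samples for a fixed target and an isotropic design, but their error bound for the LASSO then loses a power of $\log m$. For the Fourier basis in fixed dimension, a dedicated algorithm avoids this loss \cite{IK}; see \cite{NSW,CL} for arbitrary dimension. We know of no earlier bound without such a loss at sample size $\ell\log m$ for general bounded systems, even orthonormal ones.

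This paper provides one and applies it to integration. There are four contributions.
\begin{enumerate}
\item \emph{Selection.} From $N\gtrsim\ell\log(m/\delta)$ points, the LASSO selects $O(\ell)$ functions and has the $L_2$ error that restricted isometry would give.
\item \emph{Concentration inequalities} hold at this sample size for LASSO and LSLASSO. The second one settles the open problem of \cite{LPS} for well-conditioned systems.
\item \emph{Oracle rate.} A hold-out estimator has error of order $n^{-1/2}$ times the best $\ell$-term approximation error, for every square integrable integrand, as soon as $n\gtrsim\ell\log m$.
\item \emph{Sharpness.} No method works with a sample size of smaller order. At fixed $\delta$ and $N=n$, the second-order terms in our inequalities are attained.
\end{enumerate}

The proof compares the LASSO with a population LASSO, in the spirit of \cite{vdG}, after adding a linear term that absorbs the large deviations of the sample. That term is found in a small deterministic set by an iteration reminiscent of the golfing scheme \cite{Gross}. The comparison shows that only $O(\ell/\log m)$ selected functions fall outside the nearly active set of the population problem. The factor $\log m$ gained here pays for the extra logarithm in a weak restricted isometry property, a notion from \cite{CP} that we establish by the entropic descent method of \cite{BIK}.

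Section~\ref{sec:mc} defines the estimators, Section~\ref{sec:bounds} states the results and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:aux} collects auxiliary results, and Appendices~\ref{app:sel} to~\ref{app:sharp} prove the theorems.

\section{Monte Carlo integration and control variates}\label{sec:mc}

\paragraph{Background.}
The goal is to compute $P(f)=\int f\,dP$ for a probability measure $P$ and $f\in L_2(P)$. The control variates $h=(h_1,\dots,h_m)^T$ satisfy $P(h_k)=0$. The points $X_1,\dots,X_n$ are independent with law $P$, and $P_j$ is the empirical measure of the first $j$ of them. We write $\|\phi\|_Q=Q(\phi^2)^{1/2}$.

\paragraph{LASSO Monte Carlo.}
For $N\le n$ and $\lambda>0$, let $(\hat\alpha_N,\hat\beta_N)$ be any minimizer, measurable in $X_1,\dots,X_N$, of
\[
\tfrac12\|f-\alpha-\beta^Th\|_{P_N}^2+\lambda\|\beta\|_1 .
\]
The estimator $\hat\alpha_n^{\rm lasso}$ is $\hat\alpha_N$ with $N=n$.

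\paragraph{LSLASSO Monte Carlo.}
Put $\hat S=\supp(\hat\beta_N)$. The estimator $\hat\alpha_n^{\rm lslasso}$ is the intercept in the OLS regression of $f$ on $(h_k)_{k\in\hat S}$, computed from all $n$ points.

\paragraph{Hold-out Monte Carlo.}
Sample splitting is a classical way to remove the bias of a fitted control variate \cite{AW}, and has been combined with the LASSO in semi-supervised inference \cite{ZB}. For $N<n$, put
\[
\hat\alpha_n^{\rm ho}=\frac1{n-N}\sum_{i>N}\bigl(f-\hat\beta_N^Th\bigr)(X_i).
\]

\section{Non-asymptotic bounds}\label{sec:bounds}

\begin{assumption}[Bounded control variates]\label{a:bounded}
We have $|h_k|\le U$ for $k=1,\dots,m$.
\end{assumption}

\begin{assumption}[Restricted Riesz condition]\label{a:riesz}
There are $d_1,\dots,d_m>0$, $\kappa\ge1$ and $K\in(0,\infty]$ such that, with $\|\beta\|_d^2=\sum_kd_k\beta_k^2$,
\[
\|\beta\|_d-\frac{U\|\beta\|_1}{\sqrt K}\le\|\beta^Th\|_P\le\sqrt\kappa\,\|\beta\|_d+\frac{U\|\beta\|_1}{\sqrt K},\qquad\beta\in\mathbb R^m .
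\]
\end{assumption}

\begin{remark}[On Assumption~\ref{a:riesz}]
Nonzero orthogonal control variates satisfy it with $d_k=P(h_k^2)$, $\kappa=1$ and $K=\infty$. For linearly independent ones, take $K=\infty$, and let $d_k$ and $\kappa$ be the smallest eigenvalue and the condition number of the Gram matrix. It is also enough that all $r\times r$ principal submatrices have their spectrum in $[\gamma,\kappa\gamma]$, as in \cite{ZH}. Splitting $\beta$ into blocks of $r$ entries of decreasing size then gives $d_k=\gamma$ and $K=rU^2/(4\kappa\gamma)$.
\end{remark}

Fix \emph{any} $\beta^\circ\in\mathbb R^m$, with support $S$ and residual $\epsilon=f-P(f)-h^T\beta^\circ$. An oracle using $\beta^\circ$ makes the error $P_n(\epsilon)$. Let $b\le\|\epsilon\|_P$ be the norm of the projection of $\epsilon$ on the span of the control variates. Thus $b=0$ if $\beta^\circ$ is the optimal coefficient vector. Measure the size of a set of indices by $\xi(T)=\sum_{k\in T}U^2/d_k$. For $\delta\in(0,1)$, fix a number $s$ and define $\Delta$, $t$, $\Lambda$ such that
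\[
s\ge1+\xi(S)+\frac{U^2b^2}{\lambda^2},\qquad\Delta=\frac{\lambda\sqrt s}{U},\qquad t=\log(e/\delta),\qquad\Lambda=\log(2ms)+t .
\]
The number $s$ is the effective sparsity.

\begin{assumption}[Size of the residual]\label{a:res}
The number $\tau\ge\|\epsilon\|_P$ satisfies $\mathbb P(\|\epsilon\|_{P_j}>\tau)\le\delta/4$ for $j\in\{N,n\}$.
\end{assumption}

By Markov's inequality, $\tau=2\|\epsilon\|_P/\sqrt\delta$ is always admissible. If $\epsilon$ is sub-Gaussian with variance factor $\tau_0^2$, then $P(e^{\epsilon^2/(4\tau_0^2)})\le\sqrt2$, so $\tau=4\tau_0$ is admissible once $N\ge t$. In that case $|P_n(\epsilon)|\le\tau_0\sqrt{2\log(2/\delta)/n}$ with probability at least $1-\delta$.

In Theorems~\ref{th:sel} to~\ref{th:ho}, the constants $C_0$ and $C$ depend only on $\kappa$, and we suppose that Assumptions~\ref{a:bounded} to~\ref{a:res} hold and that
\begin{equation}\label{cond}
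N\ge C_0\,s\Lambda,\qquad\lambda\ge C_0\,U\tau\sqrt{\Lambda/N},\qquad K\ge C_0\,s .
\end{equation}

\begin{theorem}[Selection by the LASSO]\label{th:sel}
With probability at least $1-\delta$,
\[
\xi(\hat S)\le Cs\qquad\text{and}\qquad\|\hat\beta_N-\beta^\circ\|_d+\|h^T(\hat\beta_N-\beta^\circ)\|_P\le C\Delta .
\]
\end{theorem}

\begin{theorem}[Concentration inequality for LASSO]\label{th:lasso}
If $N=n$, then with probability at least $1-\delta$,
\[
\bigl|\hat\alpha_n^{\rm lasso}-P(f)-P_n(\epsilon)\bigr|\le C(\tau+\Delta)\frac{st}{n}+C\Delta\sqrt{\frac tn}.
\]
\end{theorem}

\begin{theorem}[Concentration inequality for LSLASSO]\label{th:ls}
For any $n\ge N$, with probability at least $1-\delta$, the OLS step has a unique solution and
\[
\bigl|\hat\alpha_n^{\rm lslasso}-P(f)-P_n(\epsilon)\bigr|\le C\tau\frac{st}{n}+C\Delta\Bigl(\sqrt{\frac tn}+\frac{\sqrt{stN}}{n}\Bigr).
\]
If $b=0$ and $\sqrt{d_k}\,|\beta_k^\circ|>C\Delta$ for all $k\in S$, the term containing $\Delta$ can be dropped.
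\end{theorem}

\begin{remark}[Rates]
With the smallest $\lambda$ allowed in \eqref{cond}, the bounds in Theorems~\ref{th:lasso} and~\ref{th:ls} are respectively of order
\[
\frac{\tau\,(st+\sqrt{st\Lambda})}{n}\qquad\text{and}\qquad\tau\sqrt{\frac tn}\sqrt{\frac{s\Lambda}{N}}+\frac{\tau s\sqrt{t\Lambda}}{n}.
\]
At fixed $\delta$, LSLASSO is therefore within $o(\tau/\sqrt n)$ of the oracle when $s\Lambda=o(N)$ and $s\sqrt\Lambda=o(\sqrt n)$, whatever the size of the coefficients.
\end{remark}

\begin{remark}[Comparison with \cite{LPS}]
For orthogonal control variates and the optimal $\beta^\circ$, one can take $s=1+\xi^\star$, where $\xi^\star$ is the parameter of \cite[Theorem~4]{LPS}. The required sample size thus drops from quadratic to linear in $\xi^\star$. At fixed $\delta$, the LASSO remainder of order $\tau s\log(m)/n$ in \cite[Theorem~2]{LPS} becomes $\tau(s+\sqrt{s\Lambda})/n$. The results of \cite{LPS} keep some advantages. Their constants are explicit, they allow inactive functions to be strongly correlated with each other, and under exact recovery their remainder can be smaller when the ratios $U^2/d_k$ are large.
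\end{remark}

\begin{theorem}[Concentration inequality for the hold-out estimator]\label{th:ho}
If $n\ge2N$, then with probability at least $1-\delta$,
\[
\bigl|\hat\alpha_n^{\rm ho}-P(f)\bigr|\le C(\tau+\Delta)\sqrt{t/n}.
\]
\end{theorem}

\begin{remark}[Best sparse approximation]
Let $f\in L_2(P)$ be arbitrary, and let $\sigma>0$ bound $\|\epsilon\|_P$ for some $\beta^\circ$ with $1+\xi(S)\le\ell$. Take $\lambda=U\sigma/\sqrt\ell$, $s=2\ell$, $\delta=1/4$, $\tau=4\sigma$ and $N=\lfloor n/2\rfloor$. If $n\ge C\ell\log(2m\ell)$ and $K\ge C\ell$, Theorem~\ref{th:ho} gives
\[
|\hat\alpha_n^{\rm ho}-P(f)|\le C\sigma/\sqrt n
\]
with probability at least $3/4$. No tail condition is involved.
\end{remark}

The last theorem shows that the sample size and the remainders have the right order. Write $R^{\rm lasso}$ and $R^{\rm lslasso}$ for the estimators minus $P(f)+P_n(\epsilon)$.

\begin{theorem}[Sharpness]\label{th:sharp}
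(i) Let $\ell\ge2$ be a power of two, $M\ge2$ and $\delta\le1/2$. There are $m=\ell(M+1)-1$ orthonormal control variates bounded by $\sqrt2$, and $M$ integrands, each a constant plus a combination of at most $2\ell$ of them, with the following property. If an estimator based on $(X_i,f(X_i))_{i\le n}$ returns $P(f)$ with probability at least $1-\delta$ for each of these integrands, then
\[
n\ge\frac\ell4\log\frac{M}{4\delta}.
\]

(ii) Let $W$ be uniform on $\{0,1\}$ and $Y_1,\dots,Y_\ell$ uniform on $\{-1,1\}$, all independent. Put $m=\ell$, $h_k=\sqrt2\,WY_k$, $\epsilon=2W-1$ and $f=\epsilon+\mu\sum_kh_k$. Let $N=n$, $\ell\to\infty$, $\lambda\sqrt n\to\infty$ and $\lambda^2\ell\to0$. If $\mu=1$, then
\[
R^{\rm lslasso}=-(1+o_{\mathbb P}(1))\frac\ell n,\qquad R^{\rm lasso}=-(1+o_{\mathbb P}(1))\frac\ell n+\lambda\sqrt{\frac\ell n}\,\mathcal Z_n,
\]
with $\mathcal Z_n$ asymptotically standard normal. If $\mu=\lambda$, then
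\[
R^{\rm lslasso}=-(1+o_{\mathbb P}(1))\frac{\lambda\ell}{\sqrt{2\pi n}}.
\]
\end{theorem}

Theorem~\ref{th:ls}, with $\tau=0$ and $\lambda$ small, shows that LSLASSO is exact on the integrands in (i) with probability at least $1-\delta$. For $M\ge\max(\ell,4)$, the lower bound in (i) matches \eqref{cond} up to a constant, jointly in $\ell$, $m$ and $\delta$. Part (ii), with $\lambda\asymp\sqrt{\log(m)/n}$, shows that the oracle rate can fail for the LASSO when $\ell\gg\sqrt n$, and for LSLASSO when $\ell\sqrt{\log m}\gg\sqrt n$. The term $\ell/n$ is the familiar bias of regression adjustment \cite{LD}. The larger term $\lambda\ell/\sqrt n$ is caused by selection.

\begin{example}[Fourier basis]
Here $U=\sqrt2$ and $d_k=\kappa=1$. With $\ell$ active functions, $s=1+2\ell$, and the sample size condition is $N\ge C\ell\log(em/\delta)$.
\end{example}

\begin{example}[Legendre polynomials]
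Here $U=\kappa=1$ and $d_k=1/(2k+1)$. For the optimal $\beta^\circ$ we may take $s=1+\sum_{k\in S}(2k+1)$, so each active polynomial is charged according to its own degree.
\end{example}

\section{Conclusion and perspective}\label{sec:conclusion}

Selecting control variates with the LASSO works without support recovery, and from the smallest possible order of sample size. Reusing the selection sample for integration creates a bias that can dominate beyond $\ell\approx\sqrt n$, and holding out half of the points removes it. We have not tracked the constants or their dependence on $\kappa$. As in \cite{LPS}, the penalty is set from a bound on the residual. Data-driven penalties and unbounded control variates are not treated.

\appendix

\section{Auxiliary results}\label{app:aux}

Replacing $(h,\beta,d_k,\lambda)$ by $(h/U,U\beta,d_k/U^2,\lambda/U)$, we assume $U=1$ in Appendices~\ref{app:aux} to~\ref{app:conc}. We also add the coordinate $h_0=1$, with $d_0=1$, so that $h$ and all coefficient vectors are indexed by $0,\dots,m$. Put
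\[
\|u\|_Q=\|u^Th\|_Q,\qquad\Omega(u)=\sum_{k\ge1}|u_k|,\qquad\|g\|_*^2=\sum_kg_k^2/d_k .
\]
The Euclidean norm $\|\cdot\|_*$ is dual to $\|\cdot\|_d$. Let $u_T$ be $u$ with the coordinates outside $T$ set to zero. Then
\begin{equation}\label{holder}
\|u_T\|_1\le\sqrt{\xi(T)}\,\|u\|_d,\qquad\|g_T\|_*\le\sqrt{\xi(T)}\,\|g\|_\infty .
\end{equation}
Since $h_0$ is orthogonal to the other functions, Assumption~\ref{a:riesz} gives
\begin{equation}\label{riesz}
\|u\|_d-\Omega(u)/\sqrt K\le\|u\|_P\le\sqrt\kappa\,\|u\|_d+\Omega(u)/\sqrt K .
\end{equation}
The \emph{test vector} of $g$ on $T$ is $v=(\operatorname{sign}(g_k)/d_k)_T$. If $g$ has no zero entry in $T$, then $\|v\|_d^2=\|v\|_1=\xi(T)$ and $v^Tg\ge\xi(T)\min_{k\in T}|g_k|$.

\begin{lemma}[Self-normalized sums]\label{l:sum}
Let $Z_1,\dots,Z_j$ be independent vectors in a Euclidean space, $V\ge\sum_i\mathbb E\|Z_i\|^2$ and $x\ge1$. Outside an event of probability at most $4e^{-x}$,
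\[
\sum_i\|Z_i\|^2\le V\quad\Longrightarrow\quad\Bigl\|\sum_i(Z_i-\mathbb EZ_i)\Bigr\|\le7\sqrt{xV}.
\]
\end{lemma}

\begin{proof}
This is a standard symmetrization. Let $(Z_i')$ be an independent copy. By Markov's inequality, with probability at least $1/2$ we have both $\|\sum(Z_i'-\mathbb EZ_i)\|\le2\sqrt V$ and $\sum\|Z_i'\|^2\le4V$. If the implication also fails, then $\|\sum(Z_i-Z_i')\|>5\sqrt{xV}$ and $\sum\|Z_i-Z_i'\|^2\le9V$. For fixed vectors $y_i$ and independent fair signs,
\[
\mathbb P\Bigl(\Bigl\|\sum\pm y_i\Bigr\|>r\Bigr)\le2\exp\Bigl(-\frac{r^2}{2\sum\|y_i\|^2}\Bigr)
\]
by \cite[Theorem~3.5]{Pinelis}. By symmetry, the last event has probability at most $2e^{-x}$.
\end{proof}

A sample mean may deviate by $\sqrt{xV/N}$ with probability $e^{-x}$. The next lemma says that it still stays much closer than this to a small deterministic set.

\begin{lemma}[Quantization of a sample mean]\label{l:net}
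Let $Z_1,\dots,Z_N$ be independent and identically distributed in a Euclidean space, with average $\bar Z$. Let $V>0$ and $1\le k\le x\le N-2$. There is a deterministic set $\mathcal N$ of at most $e^{4k}$ points such that, outside an event of probability at most $2e^{-x}$,
\[
\frac1N\sum_i\|Z_i\|^2\le V\quad\Longrightarrow\quad\dist(\bar Z,\mathcal N)\le50\sqrt{\frac{xV}{kN}}.
\]
\end{lemma}

\begin{proof}
Put $B=\lceil x/k\rceil$, $p=\lfloor N/(B+1)\rfloor\ge Nk/(6x)$ and $r=4\sqrt{V/p}$. Use an independent uniform permutation to form $B+1$ disjoint blocks of size $p$. Their averages $M_0,\dots,M_B$ are independent and identically distributed.

Call a point $y$ \emph{popular} if $\mathbb P(\|M_0-y\|\le2r)\ge e^{-4k}$. Let $\mathcal N$ be a maximal set of popular points at mutual distances greater than $4r$. The balls of radius $2r$ around them are disjoint, so $|\mathcal N|\le e^{4k}$. Every popular point is within $4r$ of $\mathcal N$.

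Let $\mathcal B$ be the event that $N^{-1}\sum\|Z_i\|^2\le V$ and $\dist(\bar Z,\mathcal N)>5r$. Condition on a sample in $\mathcal B$. Each $\|M_i-\bar Z\|^2$ has conditional mean at most $V/p$, so it exceeds $r^2$ with probability at most $1/16$. With conditional probability at least $1-1/16-1/8>1/2$, therefore, $M_0$ and at least half of $M_1,\dots,M_B$ are within $r$ of $\bar Z$. In that case $M_0$ is not popular, and at least $B/2$ of the other averages are within $2r$ of $M_0$. By independence, this last event has unconditional probability at most $2^Be^{-2kB}\le e^{-x}$. Hence $\mathbb P(\mathcal B)\le2e^{-x}$. Finally, $5r\le50\sqrt{xV/(kN)}$.
\end{proof}

The third lemma uses the multiscale argument of \cite{BIK}. We add a Euclidean potential for a fixed block of coordinates, so that this block is not charged a factor $\log m$.

\begin{lemma}[Weak restricted isometry]\label{l:rip}
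Fix a set $E\ni0$, an integer $j\ge1$ and $x\ge1$. Put $L=\log(ej)$ and
\[
R(u)^2=\frac{L+x}{j}\Bigl\{\xi(E)\|u_E\|_d^2+\log(2m)\|u_{E^c}\|_1^2\Bigr\}.
\]
With probability at least $1-8e^{-x}$, for all $u$ and an absolute constant $C$,
\[
\|u\|_P\le C\bigl(\|u\|_{P_j}+R(u)\bigr),\qquad\|u\|_{P_j}\le C\bigl(\|u\|_P+R(u)\bigr).
\]
\end{lemma}

\begin{proof}
By homogeneity, let the expression in braces equal $1$. With $A=(\log 2m)^{-1/2}$, write
\[
\phi=u^Th=q^Ty+A\,p^Ty',\qquad y=\Bigl(\frac{h_k}{\sqrt{d_k\xi(E)}}\Bigr)_{k\in E},\qquad y'=(\pm h_k)_{1\le k\le m},
\]
where $\|q\|_2\le1$ and $p$ is a probability vector of length $2m$. We have $\|y\|_2\le1$, $\|y'\|_\infty\le1$ and $\phi^2\le5$.

Generate the sample $X$ and an independent copy $X'$ by drawing $j$ pairs of points and splitting each pair with a fair coin. Condition on these $2j$ labelled points.

\emph{Approximation.} Let $\eta_i=2^{-i}$ for $0\le i\le I=\lceil\log_4j\rceil$. Start from $\tilde q=0$ and the uniform vector $\tilde p$. For $i=0,\dots,I$ in turn, make the following updates as long as one of them applies at some point $\omega$ among the $2j$.
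\begin{itemize}
\item If $\pm(q-\tilde q)^Ty(\omega)>\eta_i$, add $\pm\eta_iy(\omega)$ to $\tilde q$. This lowers $\|q-\tilde q\|_2^2$ by at least $\eta_i^2$.
\item If $\pm A(p-\tilde p)^Ty'(\omega)>\eta_i$, multiply each $\tilde p_l$ by $\exp(\pm\eta_iy_l'(\omega)/A)$ and normalize. By Hoeffding's lemma, this lowers the relative entropy $\sum_lp_l\log(p_l/\tilde p_l)$ by at least $\eta_i^2/(2A^2)$.
\end{itemize}
The two potentials are nonnegative and start at most at $1$ and $A^{-2}$. The sum of $\eta_i^2$ over all updates is thus at most $3$. If $n_i$ counts the updates made at levels $0,\dots,i$, then $\sum_i\eta_i^2n_i\le4$.

At the end of level $i$, the function $\phi_i=\tilde q^Ty+A\tilde p^Ty'$ is within $2\eta_i$ of $\phi$ at all $2j$ points. Let $T_i$ be the set of points where $|\phi_i|\ge3\eta_i$. It contains those where $|\phi|\ge5\eta_i$, and $|\phi|\ge\eta_i$ on it. At all $2j$ points it follows that
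\begin{equation}\label{levels}
\tfrac34\sum_i\eta_i^2\mathbf 1_{T_i}\le\phi^2\le100\sum_i\eta_i^2\mathbf 1_{T_i}+25/j .
\end{equation}

\emph{Counting.} An update is specified by its type, point, sign and level. So $T_i$ is determined by $i$ and a word of length $n_i$ in an alphabet of size $8j(I+1)$. Over all $u$ and $i$, words of length $k$ produce at most $e^{CL(k+1)}$ sets, and this family does not depend on the coins. For a fixed set $T$,
\[
\mathbb E\exp\bigl\{(|T\cap X'|-3|T\cap X|)/2\bigr\}\le1,
\]
because each pair contributes a factor $1$, $e^{-1}$ or $(e^{1/2}+e^{-3/2})/2<1$. By Markov's inequality and a union bound, with probability at least $1-2e^{-x}$,
\[
|T_i\cap X'|\le3|T_i\cap X|+CL(n_i+1)+2x\qquad\text{for all }u\text{ and }i.
\]
Multiply by $\eta_i^2$, sum over $i$ and use \eqref{levels}. With $P_j'$ the empirical measure of $X'$, we get
\begin{equation}\label{ghost}
P_j'(\phi^2)\le400P_j(\phi^2)+C(L+x)/j\qquad\text{for all }u.
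\end{equation}
The same bound holds, with the same probability, when the samples are exchanged.

\emph{Removing the copy.} For fixed $u$, Chebyshev's inequality and $\phi^2\le5$ give $P(\phi^2)\le2P_j'(\phi^2)+40/j$ with probability at least $1/2$. Suppose that some $u$ violates the first claim of the lemma, with $C$ large. Given $X$, this $u$ then violates \eqref{ghost} with probability at least $1/2$. So the first claim fails with probability at most $4e^{-x}$. The second claim follows in the same way, since $P_j'(\phi^2)\le2P(\phi^2)$ with probability at least $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{th:sel}}\label{app:sel}

Steps~1 and~2 study population problems with a linear perturbation. Steps~3 and~4 find a perturbation that imitates the sample. Step~5 compares the resulting solution with the LASSO.

Below, $C$ depends on $\kappa$ but not on $C_0$, and $c$ denotes a quantity that depends only on $\kappa$ and $C_0$ and tends to zero as $C_0\to\infty$. Both may change from line to line. Put $\theta^\circ=(P(f),\beta^\circ)$, $\hat\theta=(\hat\alpha_N,\hat\beta_N)$, $\rho=\tau+\Delta$ and $\zeta=\rho\sqrt{s/N}$. Condition \eqref{cond} gives
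\begin{equation}\label{small}
\rho\sqrt{\Lambda/N}=\zeta\sqrt{\Lambda/s}\le c\lambda,\qquad\frac sK\le c,\qquad\frac{\log(ej)+\Lambda}{j}\le\frac cs\quad(j\ge N).
\end{equation}
The last bound uses $\log s\le\Lambda$ and the monotonicity of $\log(ej)/j$. By \eqref{holder} and \eqref{riesz},
\begin{equation}\label{pop}
\tfrac12\|u\|_d\le\|u\|_P\le2\sqrt\kappa\,\|u\|_d\qquad\text{whenever }\xi(\supp u)\le Cs .
\end{equation}

\emph{Step 1.} --- For $\|a\|_*\le\Delta$, let $\theta(a)$ be a minimizer of
\[
\tfrac12\|f-\theta^Th\|_P^2-a^T\theta+\lambda\Omega(\theta).
\]
One exists, since $|a^T\theta|\le\Delta\|\theta\|_P+c\lambda\Omega(\theta)$ makes the objective coercive. With $r_a=f-\theta(a)^Th$, the optimality condition is
\begin{equation}\label{kkt}
P(hr_a)+a=\lambda z(a),\qquad z(a)\in\partial\Omega(\theta(a)).
\end{equation}
Let $w=\theta(a)-\theta^\circ$, so that $r_a=\epsilon-w^Th$ and $z(a)^Tw\ge\Omega(w)-2\|w_S\|_1$. Multiply \eqref{kkt} by $w$ and use $b\le\Delta$, \eqref{holder} and \eqref{riesz}:
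\[
\|w\|_P^2+\lambda\Omega(w)\le b\|w\|_P+3\Delta\|w\|_d\le4\Delta\|w\|_P+c\lambda\Omega(w).
\]
Hence $\|w\|_P\le4\Delta$, and $|v^TP(hr_a)|\le5\Delta\|v\|_P$ for all $v$. Multiplying \eqref{kkt} by the test vector of $z(a)$ on $T=\{k:|z_k(a)|>1/4\}$ and using \eqref{riesz} gives
\[
\lambda\xi(T)/4\le C\Delta\sqrt{\xi(T)}+c\lambda\xi(T).
\]
The set $E(a)=\{0\}\cup S\cup T$ contains the supports of $\theta(a)$ and $\theta^\circ$, and we conclude that
\begin{equation}\label{size}
\xi(E(a))\le Cs,\qquad\|\theta(a)-\theta^\circ\|_d\le8\Delta .
\end{equation}

\emph{Step 2.} --- For two perturbations $a$ and $a'$, \eqref{kkt} gives
\[
P(hh^T)\bigl(\theta(a)-\theta(a')\bigr)+\lambda\bigl(z(a)-z(a')\bigr)=a-a'.
\]
Multiply by $\theta(a)-\theta(a')$ and use the monotonicity of $\partial\Omega$ and \eqref{pop}. Then restrict the identity to $E(a)\cup E(a')$ and use \eqref{pop} again. We obtain
\begin{equation}\label{lip}
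\|\theta(a)-\theta(a')\|_d+\lambda\bigl\|(z(a)-z(a'))_{E(a)\cup E(a')}\bigr\|_*\le C\|a-a'\|_* .
\end{equation}
Define a cutoff by $\chi_0(a)=1$ and $\chi_k(a)=\min\{1,(4|z_k(a)|-1)_+\}$ for $k\ge1$. It vanishes outside $E(a)$ and equals $1$ where $|z_k(a)|\ge1/2$. By \eqref{lip}, $\|\chi(a)-\chi(a')\|_*\le C\|a-a'\|_*/\lambda$. Put
\[
Z_a=\bigl(\chi_k(a)\,h_k\,r_a\bigr)_{0\le k\le m},\qquad\Phi(a)=(P_N-P)Z_a .
\]
Since $|h_k|\le1$ and $\Delta=\lambda\sqrt s$, we have the pointwise bounds
\begin{equation}\label{incr}
\|Z_a\|_*\le C\sqrt s\,|r_a|,\qquad\|Z_a-Z_{a'}\|_*\le C\sqrt s\Bigl(|r_a-r_{a'}|+\frac{\|a-a'\|_*}{\Delta}|r_{a'}|\Bigr).
\end{equation}

\emph{Step 3.} --- We build a deterministic tree of perturbations. Let $x=20\Lambda$, let $J$ be the largest integer with $4^J\le\Lambda$, and let $V_i=C_116^{-i}s\rho^2$, with $C_1=C_1(\kappa)$ fixed below. The root is $a_0=0$. To a path $(a_0,\dots,a_i)$ attach
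\[
Y=Z_{a_i}-Z_{a_{i-1}},\qquad E=E(0)\cup E(a_{i-1})\cup E(a_i),
\]
omitting terms with index $-1$. If $i<J$, let $\mathcal N$ be the set given by Lemma~\ref{l:net} for $Y(X_1),\dots,Y(X_N)$, the norm $\|\cdot\|_*$, $V=V_i$ and $k=4^{-i}\Lambda$. Extend the path by every
\[
a_{i+1}=a_i+y-P(Y)\qquad\text{with }y\in\mathcal N\text{ and }\|y-P(Y)\|_*\le4^{-i-1}\Delta .
\]
All perturbations in the tree have norm at most $\Delta/3$. The number of paths is at most $(J+1)e^{16\Lambda/3}\le e^{7\Lambda}$.

Let $\mathcal E$ be the event that $\|\epsilon\|_{P_j}\le\tau$ for $j\in\{N,n\}$ and that, for every path, the following conclusions hold at level $x$:
\begin{itemize}
\item Lemma~\ref{l:rip} for $E$ and $j\in\{N,n\}$;
\item Lemma~\ref{l:sum} for $Y$ on the first $N$ points with $V=NV_i$, and Lemma~\ref{l:net} if $i<J$;
\item Lemma~\ref{l:sum} for each $h_kr_{a_i}$ on the first $N$ points with $V=C_1N\rho^2$.
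\end{itemize}
Then $\mathbb P(\mathcal E^c)\le\delta/2+(26+4m)e^{7\Lambda-x}\le3\delta/4$. From now on we work on $\mathcal E$.

By \eqref{holder}, \eqref{small} and \eqref{size}, both $R(u)$ and $\Omega(u)/\sqrt K$ are at most $c\|u\|_d+c\sqrt{\Lambda/s}\,\|u_{E^c}\|_1$. Lemma~\ref{l:rip} and \eqref{riesz} thus give, for every path, every $u$ and $j\in\{N,n\}$,
\begin{equation}\label{rip}
\begin{aligned}
\|u\|_d&\le C\|u\|_{P_j}+c\sqrt{\Lambda/s}\,\|u_{E^c}\|_1,\\
\|u\|_{P_j}&\le C\|u\|_d+c\sqrt{\Lambda/s}\,\|u_{E^c}\|_1 .
\end{aligned}
\end{equation}
Let $Q\in\{P,P_N\}$. Apply \eqref{pop} and \eqref{rip} to vectors supported on $E$. By \eqref{size}, $\|r_{a_i}\|_Q$ and $\|r_{a_{i-1}}\|_Q$ are at most $C\rho$. By \eqref{lip}, $\|r_{a_i}-r_{a_{i-1}}\|_Q\le C4^{-i}\Delta$ for $i\ge1$. These constants do not involve $C_1$. In view of \eqref{incr}, we can fix $C_1$ so that $Q(\|Y\|_*^2)\le V_i$ and $Q(r_{a_i}^2)\le C_1\rho^2$. The second-moment hypotheses of Lemmas~\ref{l:sum} and~\ref{l:net} are then all met. In particular, for every $a$ in the tree,
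\begin{equation}\label{sup}
\|(P_N-P)(hr_a)\|_\infty\le C\rho\sqrt{\Lambda/N}\le\lambda/4 .
\end{equation}

\emph{Step 4.} --- We claim that some $a$ in the tree satisfies
\begin{equation}\label{fixed}
\|\Phi(a)-a\|_*\le C\zeta .
\end{equation}
Given a path $(a_0,\dots,a_i)$, put $D_i=(P_N-P)Y$. Lemma~\ref{l:sum} gives
\[
\|D_i\|_*\le C4^{-i}\zeta\sqrt\Lambda\le c\,4^{-i}\Delta .
\]
If $i<J$, Lemma~\ref{l:net} gives $y\in\mathcal N$ with
\[
\|y-P_N(Y)\|_*\le C2^{-i}\zeta\le c\,4^{-i}\Delta,
\]
where we used $2^i\le\sqrt\Lambda$. Therefore $\|y-P(Y)\|_*\le4^{-i-1}\Delta$, and the path has an extension with $\|a_{i+1}-a_i-D_i\|_*\le C2^{-i}\zeta$. Follow such extensions from the root to $a=a_J$. Since $\Phi(a)=\sum_{i\le J}D_i$ and $4^J>\Lambda/4$,
\[
\|\Phi(a)-a\|_*\le\sum_{i<J}C2^{-i}\zeta+C4^{-J}\zeta\sqrt\Lambda\le C\zeta .
\]

\emph{Step 5.} --- Keep this $a$ and the set $E$ of its path. Put $u=\hat\theta-\theta(a)$, $g=(P_N-P)(hr_a)$ and $e=\Phi(a)-a$. The LASSO satisfies $P_N(h(f-\hat\theta^Th))=\lambda\hat z$ for some $\hat z\in\partial\Omega(\hat\theta)$. Subtracting \eqref{kkt} yields
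\begin{equation}\label{diff}
P_N(hh^T)u+\lambda\bigl(\hat z-z(a)\bigr)=g-a=\bigl((1-\chi_k(a))g_k\bigr)_k+e .
\end{equation}
We always have $(\hat z_k-z_k(a))u_k\ge0$. If $\chi_k(a)<1$, then $k\ge1$, $|z_k(a)|<1/2$ and $\theta_k(a)=0$, so this product is at least $|u_k|/2$. Multiply \eqref{diff} by $u$ and use \eqref{sup} and \eqref{fixed}, followed by \eqref{rip} and \eqref{small}:
\[
\|u\|_{P_N}^2+\frac\lambda4\|u_{E^c}\|_1\le C\zeta\|u\|_d\le C\zeta\|u\|_{P_N}+c\lambda\|u_{E^c}\|_1 .
\]
Thus $\|u\|_{P_N}\le C\zeta$ and $\|u_{E^c}\|_1\le C\zeta^2/\lambda$. By \eqref{rip}, also $\|u\|_d\le C\zeta$.

Let $T=\hat S\setminus E$. For $k\in T$ we have $|\hat z_k|=1$ and $|z_k(a)|\le1/4$. By \eqref{diff} and \eqref{sup}, the entries of $P_N(hh^T)u-e$ on $T$ have modulus at least $\lambda/2$. With $v$ the corresponding test vector, \eqref{rip} gives
\[
\frac\lambda2\xi(T)\le\|v\|_{P_N}\|u\|_{P_N}+\|v\|_d\|e\|_*\le C\zeta\sqrt{\xi(T)}+c\lambda\xi(T).
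\]
Hence $\xi(T)\le C\zeta^2/\lambda^2\le s/\Lambda$, and $\xi(E\cup\hat S)\le Cs$. Every $v$ supported on $E\cup\hat S$ now satisfies $\sqrt{\Lambda/s}\,\|v_{E^c}\|_1\le\|v\|_d$. By \eqref{pop} and \eqref{rip},
\begin{equation}\label{equiv}
C^{-1}\|v\|_d\le\|v\|_Q\le C\|v\|_d\qquad\text{if }\supp v\subset E\cup\hat S,\quad Q\in\{P,P_N,P_n\}.
\end{equation}
Finally, $\|\hat\theta-\theta^\circ\|_d\le C\zeta+8\Delta\le C\Delta$. Together with \eqref{equiv}, this proves the theorem. \qed

\section{Proofs of Theorems~\ref{th:lasso}, \ref{th:ls} and~\ref{th:ho}}\label{app:conc}

We stay on $\mathcal E$. We apply Lemma~\ref{l:sum} a bounded number of further times at level $t+C$, and a bounded number of times to every coordinate at level $\Lambda+C$. For $C$ large, the exceptional events have total probability at most $\delta/4$. The empirical second moments needed in the lemma are bounded on $\mathcal E$ by $\|\epsilon\|_{P_j}\le\tau$ and \eqref{equiv}.

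\emph{Step 1.} --- Put $F=E(0)\cup\hat S$, so that \eqref{equiv} holds on $F$. Now let $u=\hat\theta-\theta(0)$ and $g=(P_N-P)(hr_0)$. As in \eqref{diff},
\[
P_N(hh^T)u+\lambda\bigl(\hat z-z(0)\bigr)=g .
\]
Here $\|g\|_\infty\le\lambda/4$ by \eqref{sup}, and $\|g_{E(0)}\|_*\le C\zeta\sqrt t$ by Lemma~\ref{l:sum}. Multiply by $u$. Outside $E(0)$ the penalty term dominates $g_ku_k$, so $\|u\|_{P_N}^2\le\|g_{E(0)}\|_*\|u\|_d$. By \eqref{equiv},
\begin{equation}\label{close}
\|u\|_d\le C\zeta\sqrt t .
\end{equation}
On $T_0=\hat S\setminus E(0)$, the entries of $P_N(hh^T)u$ have modulus at least $\lambda/2$. The test vector and \eqref{equiv} give $\lambda\xi(T_0)\le C\zeta\sqrt{t\,\xi(T_0)}$, whence $\xi(T_0)\le st/\Lambda$.

Apply Lemma~\ref{l:sum} to the block $E(0)$ of $h$ and of $h\epsilon$, and separately to each of their coordinates. On $T_0$, use the coordinate bounds and \eqref{holder}. As $\xi(T_0)\Lambda\le st$, we get for $j\in\{N,n\}$
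\begin{equation}\label{noise}
\|(P_j-P)h_F\|_*\le C\sqrt{st/j},\qquad\|(P_j-P)(h_F\epsilon)\|_*\le C\tau\sqrt{st/j}.
\end{equation}

\emph{Step 2 (LASSO).} --- Let $N=n$ and $w=\theta(0)-\theta^\circ$. Coordinate $0$ of \eqref{kkt} gives $P(r_0)=0$, so $w_0=0$ and $u_0=\hat\alpha_n^{\rm lasso}-P(f)$. The LASSO residual $r_0-u^Th$ has empirical mean zero, and $P(u^Th)=u_0$. Therefore
\[
u_0=P_n(\epsilon)-P_n(w^Th)-(P_n-P)(u^Th).
\]
Lemma~\ref{l:sum} and \eqref{size} bound the second term by $C\Delta\sqrt{t/n}$. By \eqref{close} and \eqref{noise}, the third is at most $C\rho st/n$. This proves Theorem~\ref{th:lasso}.

\emph{Step 3 (LSLASSO).} --- Let $A=\{0\}\cup\hat S$. Write the $L_2(P)$-projection of $f$ on the span of $(h_k)_{k\in A}$ as $h^T\theta^A$, with $\theta^A$ supported on $A$. Put $\phi=h^T(\theta^A-\theta^\circ)$ and $\hat\Delta=\|\phi\|_P$. Then $P(\phi)=0$.

The projection of $f$ on the span of all the $h_k$ is at distance $b$ from $h^T\theta^\circ$. It is at least as close to $h^T\theta^A$ as to $h^T\hat\theta$. Hence
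\[
\hat\Delta\le2b+\|\hat\theta-\theta^\circ\|_P\le C\Delta .
\]
Under the additional hypothesis of Theorem~\ref{th:ls}, the bound $\|\hat\theta-\theta^\circ\|_d\le C\Delta$ forces $S\subset\hat S$, and then $\hat\Delta=0$.

Given $X_1,\dots,X_N$, the set $A$ and the function $\phi$ are fixed. Lemma~\ref{l:sum}, applied conditionally, gives
\[
\Bigl|\sum_{i>N}\phi(X_i)\Bigr|\le C\hat\Delta\sqrt{nt},\qquad\Bigl\|\sum_{i>N}\{(h_A\phi)(X_i)-P(h_A\phi)\}\Bigr\|_*\le C\hat\Delta\sqrt{nst}.
\]
For the first $N$ points, \eqref{noise} and \eqref{equiv} give $|P_N(\phi)|\le C\hat\Delta\sqrt{st/N}$. Duality and \eqref{equiv} give $\|(P_N-P)(h_A\phi)\|_*\le C\hat\Delta$. Adding the two parts,
\begin{equation}\label{missed}
|P_n(\phi)|\le C\hat\Delta\Bigl(\sqrt{\frac tn}+\frac{\sqrt{stN}}n\Bigr),\qquad\|(P_n-P)(h_A\phi)\|_*\le C\hat\Delta\Bigl(\sqrt{\frac{st}n}+\frac Nn\Bigr).
\end{equation}

By \eqref{equiv}, the OLS solution on $A$ is unique. Write it as $\theta^A+v$, so that $v_0=\hat\alpha_n^{\rm lslasso}-P(f)$. Since $P(h_A(\epsilon-\phi))=0$, the normal equations read $P_n(h_Ah^T)v=(P_n-P)(h_A(\epsilon-\phi))$. By \eqref{equiv}, \eqref{noise} and \eqref{missed},
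\[
\|v\|_d\le C(\tau+\hat\Delta)\sqrt{st/n}+C\hat\Delta N/n .
\]
The equation for the intercept is
\[
v_0=P_n(\epsilon)-P_n(\phi)-(P_n-P)(v^Th),
\]
and its last term is at most $C\sqrt{st/n}\,\|v\|_d$. As $st\le N\le n$, both $st/n$ and $\sqrt{st/n}\,N/n$ are at most $\sqrt{stN}/n$. With \eqref{missed}, this gives the bound of Theorem~\ref{th:ls} with $\hat\Delta$ in place of $\Delta$. Both of its assertions follow.

\emph{Step 4 (hold-out).} --- The function $\psi=\epsilon-\sum_{k\ge1}(\hat\theta_k-\theta_k^\circ)h_k$ is centered and is determined by the first $N$ points. By \eqref{equiv}, $\|\psi\|_P$ and $\|\psi\|_{P_n}$ are at most $C\rho$. Apply Lemma~\ref{l:sum} conditionally to $(\psi(X_i))_{i>N}$, with $V=n\max(\|\psi\|_P^2,C^2\rho^2)$. We obtain
\[
(n-N)\,|\hat\alpha_n^{\rm ho}-P(f)|=\Bigl|\sum_{i>N}\psi(X_i)\Bigr|\le C\rho\sqrt{nt}.
\]
Since $n-N\ge n/2$, Theorem~\ref{th:ho} follows. \qed

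\section{Proof of Theorem~\ref{th:sharp}}\label{app:sharp}

\emph{Part (i).} --- Let $W$ be uniform on $\{1,\dots,\ell\}$ and let $Y_1,\dots,Y_M$ be Bernoulli variables with distinct means $p_k\in[1/3,2/3]$, all independent. Let $\tilde Y_k$ be their standardized versions, which are bounded by $\sqrt2$, and put $\tilde Y_0=1$. Let $H$ be an $\ell\times\ell$ Hadamard matrix whose first row consists of ones. The control variates are the nonconstant products $H_{iW}\tilde Y_k$. The integrands are $f_k=\mathbf 1\{W=1\}Y_k$. Each is a combination of $2\ell$ products, and the integrals $p_k/\ell$ are distinct.

Condition on the sample points and on any randomness of the estimator. Let $\nu$ be the number of points with $W=1$. As $k$ varies, the vector of observed values of $f_k$ takes at most $2^\nu$ values. The estimator is therefore correct for at most $2^\nu$ indices $k$. Averaging over $k$, and then considering the event $\nu=0$ alone, we find
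\[
\frac12\le\frac{\mathbb E(2^\nu)}M\le\frac{e^{n/\ell}}M,\qquad\delta\ge\Bigl(1-\frac1\ell\Bigr)^n\Bigl(1-\frac1M\Bigr)\ge\frac{e^{-2n/\ell}}2 .
\]
Hence $n\ge\ell\log(M/2)$ and $n\ge(\ell/2)\log(1/(2\delta))$, which imply the claim.

\emph{Part (ii).} --- We return to the notation of Section~\ref{sec:mc}. Let $\bar h=P_n(h)$, let $\bar\epsilon=P_n(\epsilon)=o_{\mathbb P}(1)$, and let $\hat G$ be the empirical covariance matrix of $h$. The hypotheses imply $\ell/n\to0$. The vector $h$ is centered, isotropic and sub-Gaussian with an absolute constant, so $\|\hat G-I\|_{\rm op}=O_{\mathbb P}(\sqrt{\ell/n})$ \cite[Theorem~4.6.1]{Vershynin}.

Given the sampled values of $W$, the variables $\sqrt n\,\bar h_k$ are independent and identically distributed, have bounded fourth moments, and are asymptotically standard normal. With $y_-=\max(-y,0)$, Chebyshev's inequality gives
\begin{equation}\label{lln}
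\|\bar h\|_2^2=(1+o_{\mathbb P}(1))\frac\ell n,\qquad\sum_k(\bar h_k)_-=(1+o_{\mathbb P}(1))\frac{\ell}{\sqrt{2\pi n}}.
\end{equation}
Because $h\epsilon=h$, the optimality condition of the LASSO is
\begin{equation}\label{exkkt}
\hat G(\hat\beta_n-\mu\mathbf 1)+\lambda\hat z=(1-\bar\epsilon)\bar h,\qquad\hat z\in\partial\|\hat\beta_n\|_1 .
\end{equation}
Thus $\|\hat\beta_n-\mu\mathbf 1\|_2=O_{\mathbb P}(\lambda\sqrt\ell)=o_{\mathbb P}(1)$. With $A=\hat S$, the formula for an OLS intercept gives
\begin{equation}\label{exols}
R^{\rm lslasso}=\mu\sum_{k\notin A}\bar h_k-\bar h_A^T(\hat G_{AA})^{-1}\bigl\{(1-\bar\epsilon)\bar h_A+\mu\hat G_{AA^c}\mathbf 1\bigr\}.
\end{equation}

Let $\mu=1$. With probability tending to one, all entries of $\hat\beta_n$ are positive, so every index is selected and $\hat z=\mathbf 1$. The claim for LSLASSO follows from \eqref{lln} and \eqref{exols}. By \eqref{exkkt},
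\[
R^{\rm lasso}=-\bar h^T(\hat\beta_n-\mathbf 1)=R^{\rm lslasso}+\lambda\bar h^T\mathbf 1+O_{\mathbb P}\bigl(\lambda\sqrt\ell\cdot\ell/n\bigr),
\]
and $\mathcal Z_n=\sqrt{n/\ell}\,\bar h^T\mathbf 1$ is asymptotically standard normal.

Let $\mu=\lambda$. Then \eqref{exkkt} reads $\hat\beta_n+\lambda\hat z=\lambda\mathbf 1+y$, where $\|y-\bar h\|_2=o_{\mathbb P}(\sqrt{\ell/n})$. So $k\notin A$ exactly when $-2\lambda\le y_k\le0$. Moreover,
\[
\|y-\bar h\|_1=o_{\mathbb P}(\ell/\sqrt n),\qquad\sum_{k:\,y_k<-2\lambda}|y_k|\le\frac{\|y\|_2^2}{2\lambda}=o_{\mathbb P}(\ell/\sqrt n).
\]
By \eqref{lln}, the first term of \eqref{exols} equals $-(1+o_{\mathbb P}(1))\lambda\ell/\sqrt{2\pi n}$. Since $\|\hat G_{AA^c}\|_{\rm op}\le\|\hat G-I\|_{\rm op}$, the second term is $O_{\mathbb P}(\ell/n)$. It is negligible because $\lambda\sqrt n\to\infty$. \qed

\end{document}
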